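\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of Mase's theorem]{A short proof of Mase's theorem on integrable nonautonomous mappings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mase proved that a nonautonomous mapping of the plane is a discrete Painlev\'{e} equation as soon as it has a space of initial conditions and its degrees are unbounded but grow subexponentially.
We give a short proof of this theorem.
A compactness argument yields an invariant nef class $v$, without the Jordan normal form.
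We then contract exceptional curves orthogonal to $v$ in any order, ignoring the equation.
The equation descends automatically, because the exceptional divisor of the whole contraction has the invariant class $K_X + v$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

A nonautonomous mapping of the plane is a sequence $(\varphi_n)_{n \in \mathbb{Z}}$ of birational transformations of $\mathbb{P}^2$, regarded as the equation
\[
	(x_{n+1}, y_{n+1}) = \varphi_n(x_n, y_n).
\]
Put $\varphi^n = \varphi_{n-1} \circ \cdots \circ \varphi_0$.
Following Bellon and Viallet \cite{entropy}, one calls $\lim \frac{1}{n} \log \deg \varphi^n$ the algebraic entropy, and the equation is called integrable if this limit is zero.

Sakai constructed the discrete Painlev\'{e} equations from Cremona isometries of generalized Halphen surfaces \cite{sakai}, and Takenawa showed that their degrees grow at most quadratically \cite{takenawa}.
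Mase established the converse \cite[\textsection 4.1]{mase}: every integrable equation with unbounded degrees and a space of initial conditions arises from Sakai's construction.
More precisely, its space of initial conditions $X$ can be contracted to a generalized Halphen surface, compatibly with the isometry $\sigma$ of $\Pic X$ that describes the equation.
The autonomous case goes back to Gizatullin \cite{gizatullin} (see also Diller and Favre \cite{df} and the exposition by Grivaux \cite{grivaux}), and Carstea and Takenawa carried out such contractions in coordinates \cite{ct}.

Mase's proof, which is the only one we know in the nonautonomous case, has two parts.
The first classifies the Jordan normal forms of Lorentzian isometries, computes the asymptotics of their powers, and relates the degree growth to the Picard number $\rho(X)$.
This produces an invariant nef class $v$.
The second treats $\rho(X) = 10$ and $\rho(X) > 10$ separately.
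In the latter case it finds a set of exceptional curves, shows that this set is nonempty, finite and $\sigma$-invariant and that its members are disjoint, contracts it, and starts again.

We shorten both parts.
The class $v$ is obtained directly as a limit point of a normalized orbit (Proposition~\ref{prop:class}), so no classification of isometries is needed.
The invariant sets of curves are replaced by one observation: $\sigma$ descends along a birational morphism $\epsilon \colon X \to Y$ if and only if it fixes the single class $K_X - \epsilon^{*} K_Y$ (Lemma~\ref{lem:descent}).
We may therefore forget $\sigma$ while contracting.
Any $\epsilon$ with $v = -\epsilon^{*} K_Y$ will do, and it takes only a few lines to find one (Lemma~\ref{lem:contraction}).

Several ingredients come from earlier work.
The statement of Proposition~\ref{prop:class} is known: see \cite[\textsection\textsection 3.1, 4.1]{grivaux} for automorphisms and \cite[\textsection 4.1]{mase} for Cremona isometries, where it is deduced from the classification of isometries.
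Taking limits of normalized iterates is a standard device \cite{df, ct, mase}, and our proof that the limit is rational is a variant of the argument in \cite[\textsection 3.3]{grivaux}.
In Lemma~\ref{lem:contraction} we keep Mase's use of the Riemann-Roch inequality for $K_X + v$, and of the genus formula for the curves that meet this class negatively.
Contracting the exceptional curves orthogonal to a nef class is also standard.
Harbourne does so on anticanonical surfaces \cite[Lemma~III.9]{harbourne}, and Favre combines such contractions with the Hodge index theorem to identify an invariant class with the anticanonical class \cite{favre}.
For blow-ups of very general points, Lemma~\ref{lem:contraction} also follows from \cite[Theorem~1]{cmr}.
None of these results is assumed below.

In \textsection\ref{sec:sic} we recall the definitions.
The class $v$ is constructed in \textsection\ref{sec:class}, and the main theorem (Theorem~\ref{thm:main}) is stated and proved in \textsection\ref{sec:min}.
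Appendix~\ref{sec:surf} lists the textbook facts (A1)--(A5) on which the proof rests, and checks that Sakai's construction is well defined.


\section{Spaces of initial conditions and Cremona isometries}\label{sec:sic}

This section recalls the setting of \cite{sakai, mase}.
All surfaces are smooth, projective and rational over $\mathbb{C}$.
We use the same letter for a curve and its class, and the zero class counts as effective.

A composition of $r$ blow-ups $\pi \colon X \to \mathbb{P}^2$ determines a {\em geometric basis} $e = (e^{(0)}, \ldots, e^{(r)})$ of $\Pic X$.
Here $e^{(0)}$ is the pullback of a line and $e^{(i)}$ is the total transform of the $i$-th exceptional curve.

\begin{definition}[space of initial conditions \cite{mase}]\label{def:sic}
A {\em space of initial conditions} for $(\varphi_n)$ is a family of compositions of blow-ups $\pi_n \colon X_n \to \mathbb{P}^2$, with geometric bases $e_n$, such that
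\begin{itemize}
\item
each $\varphi_n$ lifts to an isomorphism $X_n \to X_{n+1}$,
\item
the matrix $\Phi$ of $\varphi_{n*}$ in the bases $e_n$ and $e_{n+1}$ is the same for all $n$,
\item
whether $\sum_i a_i e^{(i)}_n$ is effective depends only on $(a_i)$ and not on $n$.
\end{itemize}
As in \cite{mase}, any preliminary change of coordinates is understood to have been made.
\end{definition}

\begin{definition}[Cremona isometry]
A {\em Cremona isometry} of $X$ is an automorphism $\sigma$ of the group $\Pic X$ that preserves the intersection form, fixes $K_X$, and maps the set of effective classes onto itself.
We call the pair $(X, \sigma)$ an {\em equation}.
\end{definition}

A Cremona isometry preserves the nef cone, since this cone is dual to the set of effective classes.
Given a nef class $H \in \Pic X$ with $H^2 > 0$, the {\em degrees} of $(X, \sigma)$ are the positive integers
\[
	d_n = H \cdot \sigma^n H = d_{-n} \qquad (n \in \mathbb{Z}).
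\]

A mapping with a space of initial conditions gives such a pair as follows.
Identify every $X_n$ with $X = X_0$ by the lifted isomorphisms, so that $\varphi_n = \pi_{n+1} \circ \pi_n^{-1}$.
Writing bases as row vectors, we have $e_n = e_{n+1} \Phi$.
Define $\sigma$ by $\sigma e_0 = e_1$.
Then
\[
	\sigma e_n = \sigma (e_0 \Phi^{-n}) = e_1 \Phi^{-n} = e_{n+1}.
\]
The intersection form, the canonical class and the set of effective classes have the same description in the bases $e_0$ and $e_1$, so $\sigma$ is a Cremona isometry.
For birational morphisms $p, q \colon X \to \mathbb{P}^2$ one has
\begin{equation}\label{eq:degree}
	\deg (q \circ p^{-1}) = p^{*}\mathcal{O}(1) \cdot q^{*}\mathcal{O}(1).
\end{equation}
Hence $\deg \varphi^n = \deg (\pi_n \circ \pi_0^{-1}) = d_n$ for $H = e^{(0)}_0$.

\begin{definition}[discrete Painlev\'{e} equation \cite{sakai, mase}]\label{def:dp}
A surface $Y$ is a {\em generalized Halphen surface} if $|-K_Y|$ is nonempty and every component of each of its members is orthogonal to $K_Y$.
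Let $\tau$ be a Cremona isometry of infinite order of such a surface.
Take a geometric basis $f$ of $\Pic Y$, and let $p_n \colon Y \to \mathbb{P}^2$ be a morphism with geometric basis $\tau^n f$ (see Lemma~\ref{lem:welldefined}).
The pair $(Y, \tau)$, or the mapping $\psi_n = p_{n+1} \circ p_n^{-1}$, is called a {\em discrete Painlev\'{e} equation}.
\end{definition}


\section{The invariant class of an integrable equation}\label{sec:class}

The hypothesis on the degrees is used only in the following proposition.
A nonzero class $v \in \Pic X$ is called {\em primitive} if $\mathbb{R} v \cap \Pic X = \mathbb{Z} v$.

\begin{proposition}\label{prop:class}
Suppose that the degrees of $(X, \sigma)$ are unbounded and that $d_n^{1/n} \to 1$ as $n \to +\infty$.
Then $\sigma$ fixes a primitive nef class $v \in \Pic X$ that is orthogonal to every class fixed by $\sigma$.
In particular, $v^2 = v \cdot K_X = 0$.
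\end{proposition}

\begin{proof}
\underline{Step~1: a limit point.}
Nef classes have nonnegative square and the form is negative definite on $H^{\perp}$, so the set
\[
	B = \{ x \in \Pic_{\mathbb{R}} X \mid x \text{ is nef and } x \cdot H = 1 \}
\]
is compact.
It contains $u_n = \sigma^n H / d_n$ for all $n \in \mathbb{Z}$.
Let $u \in B$ be the limit of a subsequence along which $d_n \to \infty$, and put $W = \Ker(\sigma - \id) \subset \Pic_{\mathbb{R}} X$.
For $F \in W$ we have
\[
	u_n^2 = \frac{d_0}{d_n^2}, \qquad
	u_n \cdot \sigma u_n = \frac{d_1}{d_n^2}, \qquad
	u_n \cdot F = \frac{H \cdot F}{d_n}.
\]
In the limit, $u^2 = u \cdot \sigma u = 0$ and $u \in W^{\perp}$.

\smallskip
\noindent
\underline{Step~2: $u$ is fixed.}
By the Hodge index theorem (A1) we have $\sigma u = \lambda u$, and $\lambda > 0$ because $\sigma u$ is nef and nonzero.
Let $M$ be the maximum of $x \cdot y$ on $B \times B$.
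For every $n \in \mathbb{Z}$,
\[
	\lambda^{-n} = (\sigma^{-n} u) \cdot H = u \cdot \sigma^n H = d_n \, (u \cdot u_n) \le M d_{|n|}.
\]
Taking $|n|$-th roots and letting $n \to \pm\infty$ gives $\lambda = 1$.

\smallskip
\noindent
\underline{Step~3: $u$ is rational.}
We now know that $u \in W \cap W^{\perp}$.
Every $y \in W \cap W^{\perp}$ satisfies $y^2 = y \cdot u = 0$, so $W \cap W^{\perp} = \mathbb{R} u$ by (A1).
Since $\sigma$ and the intersection form are defined over $\mathbb{Q}$, so is this line.
Take for $v$ the primitive class on the ray $\mathbb{R}_{>0} u$.
\end{proof}


\section{Minimization to a generalized Halphen surface}\label{sec:min}

In this section we contract $X$ so that $v$ becomes the anticanonical class.

\begin{definition}[minimization \cite{mase}]
A Cremona isometry $\sigma$ of $X$ {\em descends} along a birational morphism $\epsilon \colon X \to Y$ if $\epsilon_{*} \sigma = \tau \epsilon_{*}$ for some Cremona isometry $\tau$ of $Y$.
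The equation $(X, \sigma)$ is {\em minimal} if $\sigma$ descends only along isomorphisms.
If $\sigma$ descends along $\epsilon$ and $(Y, \tau)$ is minimal, then $\epsilon$ is a {\em minimization} of $(X, \sigma)$.
\end{definition}

\begin{theorem}[Mase \cite{mase}]\label{thm:main}
Let $(X, \sigma)$ be an equation whose degrees are unbounded and satisfy $d_n^{1/n} \to 1$, for instance an equation with quadratic degree growth.
Then $(X, \sigma)$ can be minimized to a pair $(Y, \tau)$ in which $Y$ is a generalized Halphen surface and $\tau$ has infinite order.

Consequently, a mapping of the plane with a space of initial conditions, unbounded degrees and zero algebraic entropy becomes a discrete Painlev\'{e} equation after birational changes of coordinates whose degree is independent of $n$.
\end{theorem}

We need two lemmas.
The first does not involve $\sigma$, and the second does not involve $v$.

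\begin{lemma}\label{lem:contraction}
Let $v \in \Pic X$ be a primitive nef class with $v^2 = v \cdot K_X = 0$.
Then $v = -\epsilon^{*} K_Y$ for some birational morphism $\epsilon \colon X \to Y$.
\end{lemma}

\begin{proof}
If an exceptional curve of the first kind is orthogonal to $v$, contract it.
By (A5), $v$ is the pullback of a class that satisfies the same hypotheses.
By induction on $\rho(X)$ we may therefore assume that there is no such curve, and we prove that then $v = -K_X$.

The class $D = K_X + v$ is effective by Riemann-Roch (A3).
Suppose that $D \cdot C < 0$ for an irreducible curve $C$.
Then $C^2 < 0$ because $D$ is effective, and
\[
	K_X \cdot C < - v \cdot C \le 0.
\]
By (A4), $C$ is exceptional of the first kind and $K_X \cdot C = -1$.
This forces $v \cdot C = 0$, which we have excluded.
So $D$ is nef, and $D^2 \ge 0$.

Since $D \cdot v = 0$, (A1) gives $D = a v$.
Here $a$ is an integer because $v$ is primitive, and $a \ge 0$ because $D$ is effective.
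But $K_X = (a - 1) v$ is not nef by (A2).
Hence $a = 0$.
\end{proof}

For a birational morphism $\epsilon \colon X \to Y$, we write
\[
	R_{\epsilon} = K_X - \epsilon^{*} K_Y.
\]

\begin{lemma}\label{lem:descent}
A Cremona isometry $\sigma$ descends along $\epsilon$ if and only if $\sigma R_{\epsilon} = R_{\epsilon}$.
In that case the induced isometry $\tau$ also satisfies $\sigma \epsilon^{*} = \epsilon^{*} \tau$.
\end{lemma}

\begin{proof}
By (A5) we have an orthogonal decomposition
\[
	\Pic X = \epsilon^{*} \Pic Y \oplus N,
\]
where $N = \Ker \epsilon_{*}$ is generated by the contracted curves, and $R_{\epsilon}$ is the component of $K_X$ in $N$.
If $\sigma$ descends, then it preserves $N$, hence both summands, and so it fixes $R_{\epsilon}$.

Conversely, suppose that $\sigma R_{\epsilon} = R_{\epsilon}$, and let $C$ be a contracted curve.
The classes $C$ and $R_{\epsilon} - C$ are effective, hence so are $\sigma C$ and $R_{\epsilon} - \sigma C$.
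Pushing forward, we find that $\epsilon_{*} \sigma C$ and $-\epsilon_{*} \sigma C$ are both effective.
Thus $\sigma C \in N$ by (A2).
The same holds for $\sigma^{-1}$, so $\sigma$ preserves $N$, and hence both summands.
Its action on the first summand defines an isometry $\tau$ of $\Pic Y$ with $\sigma \epsilon^{*} = \epsilon^{*} \tau$ and $\epsilon_{*} \sigma = \tau \epsilon_{*}$.
This isometry fixes $K_Y = \epsilon_{*} K_X$, and $\tau^{\pm 1} = \epsilon_{*} \sigma^{\pm 1} \epsilon^{*}$ send effective classes to effective classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v$ from Proposition~\ref{prop:class} and $\epsilon \colon X \to Y$ from Lemma~\ref{lem:contraction}.
Then
\[
	R_{\epsilon} = K_X + v
\]
is fixed by $\sigma$.
By Lemma~\ref{lem:descent}, $\sigma$ descends to a Cremona isometry $\tau$ of $Y$.

Since $\epsilon^{*}(-K_Y) = v$, the class $-K_Y$ is nonzero and nef, and $K_Y^2 = 0$.
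Applying (A3) to $F = -2K_Y$ shows that $-K_Y$ is effective.
If $\sum_i m_i D_i \in |-K_Y|$, then the nonnegative numbers $m_i D_i \cdot (-K_Y)$ add up to $K_Y^2 = 0$, so they all vanish.
Thus $Y$ is a generalized Halphen surface.

If $\tau$ fixes a class $F$, then $\sigma$ fixes $\epsilon^{*} F$, and Proposition~\ref{prop:class} gives
\begin{equation}\label{eq:fixed}
	K_Y \cdot F = - v \cdot \epsilon^{*} F = 0.
\end{equation}
If $\tau$ descends along $\eta \colon Y \to Z$, we may take $F = R_{\eta}$ by Lemma~\ref{lem:descent}.
As $K_Y \cdot R_{\eta} = \rho(Z) - \rho(Y)$, the morphism $\eta$ is an isomorphism.
So $(Y, \tau)$ is minimal.
If $\tau^m = \id$ with $m > 0$, we may take $F = A + \tau A + \cdots + \tau^{m-1} A$ with $A$ ample.
Then $K_Y \cdot F = m K_Y \cdot A < 0$, contrary to (\ref{eq:fixed}).
So $\tau$ has infinite order.

Finally, let $(\varphi_n)$ be a mapping as in the second assertion, and apply the above to the pair $(X, \sigma)$ attached to it in \textsection\ref{sec:sic}, for which $d_n = \deg \varphi^n$.
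With the notation of Definition~\ref{def:dp}, put $g_n = p_n \circ \epsilon \circ \pi_n^{-1}$.
Then
\[
	g_{n+1} \circ \varphi_n \circ g_n^{-1} = p_{n+1} \circ p_n^{-1}
\]
is a discrete Painlev\'{e} equation, and by (\ref{eq:degree})
\[
	\deg g_n = \sigma^n e^{(0)}_0 \cdot \epsilon^{*} \tau^n f^{(0)} = e^{(0)}_0 \cdot \epsilon^{*} f^{(0)}
\]
for all $n$.
\end{proof}

The same lemmas also recover the uniqueness of the minimization, which is a separate proposition in \cite[\textsection 4.1]{mase}.

\begin{corollary}\label{cor:unique}
In Theorem~\ref{thm:main}, every minimization of $(X, \sigma)$ contracts exactly those irreducible curves $C$ for which $K_X + v - C$ is effective.
In particular, the minimization is unique up to isomorphism.
\end{corollary}

\begin{proof}
Let $\eta \colon X \to Z$ be a minimization.
Since $\sigma$ fixes $R_{\eta}$, we have $v \cdot R_{\eta} = 0$.
Being nef, $v$ is then orthogonal to every contracted curve, so $v = \eta^{*} w$ with $w = \eta_{*} v$.
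Lemma~\ref{lem:contraction}, applied to $w$, gives a birational morphism $\theta$ from $Z$ with $R_{\theta} = K_Z + w$.
The induced isometry of $\Pic Z$ fixes this class, so $\theta$ is an isomorphism by Lemma~\ref{lem:descent} and minimality.
Hence $w = -K_Z$ and $R_{\eta} = K_X + v$.
If $C$ is contracted, then $R_{\eta} - C$ is effective by (A5).
Conversely, if $R_{\eta} - C$ is effective, then so is $-\eta_{*} C$, and $C$ is contracted.
\end{proof}


\section{Conclusion}

Mase's theorem comes down to the identity $K_X - \epsilon^{*} K_Y = K_X + v$.
The degree growth supplies the class $v$, and the identity holds for every maximal sequence of contractions of exceptional curves orthogonal to $v$.
Its right hand side is invariant, so the equation descends to $Y$, although it need not descend to the intermediate surfaces.


\appendix

\section{Rational surfaces}\label{sec:surf}

We use the following standard facts about a rational surface $X$; see \cite[Chapter~V]{hartshorne} and \cite{beauville}.
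We write $\Pic_{\mathbb{R}} X = \Pic X \otimes \mathbb{R}$.
A class is {\em nef} if its intersection with every curve is nonnegative.

\begin{itemize}
\item[(A1)]
{\em Hodge index theorem.}
$\Pic X$ is a lattice of signature $(1, \rho(X) - 1)$.
Hence, if $x, y \in \Pic_{\mathbb{R}} X$ satisfy $x \ne 0$, $x^2 = x \cdot y = 0$ and $y^2 \ge 0$, then $y \in \mathbb{R} x$.

\item[(A2)]
{\em Nef and effective classes.}
The nef cone is closed, and two nef classes have nonnegative intersection.
If $F \ne 0$ is nef or effective, then $F \cdot A > 0$ for every ample $A$, so $-F$ is neither nef nor effective.
The class $K_X$ is not nef.

\item[(A3)]
{\em Riemann-Roch inequality and Serre duality.}
For $F \in \Pic X$,
\[
	h^0(K_X + F) + h^0(-F) \ge 1 + \frac{1}{2} F \cdot (F + K_X).
\]
By (A2), if $F \ne 0$ is nef and $F^2 = F \cdot K_X = 0$, then $K_X + F$ is effective.

\item[(A4)]
{\em Genus formula and Castelnuovo's theorem.}
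An irreducible curve $C$ satisfies $C^2 + K_X \cdot C \ge -2$.
If $C^2$ and $K_X \cdot C$ are both negative, then both equal $-1$ and $C \cong \mathbb{P}^1$.
Such a curve is called {\em exceptional of the first kind}, and it can be contracted to a smooth point.

\item[(A5)]
{\em Birational morphisms.}
A birational morphism $\epsilon \colon X \to Y$ is a composition of $k = \rho(X) - \rho(Y)$ blow-ups.
The maps $\epsilon^{*}$ and $\epsilon_{*}$ send effective classes to effective classes and nef classes to nef classes, $\epsilon^{*}$ preserves intersection numbers, and $\epsilon_{*} \epsilon^{*} = \id$.
The group $\Ker \epsilon_{*}$ is generated by the contracted curves and is orthogonal to $\epsilon^{*} \Pic Y$.
The class $R_{\epsilon} = K_X - \epsilon^{*} K_Y$ is the sum of the total transforms of the $k$ exceptional curves.
In particular, $\epsilon_{*} R_{\epsilon} = 0$, $K_X \cdot R_{\epsilon} = -k$, and $R_{\epsilon} - C$ is effective for every contracted irreducible curve $C$.
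\end{itemize}

Definition~\ref{def:dp} presupposes two known facts (\cite[Proposition~2]{sakai} and \cite[\textsection 2]{mase}).
They serve only to write the pair $(Y, \tau)$ as a mapping of $\mathbb{P}^2$.
We include proofs for completeness.

\begin{lemma}\label{lem:welldefined}
{\rm (1)} A generalized Halphen surface has a geometric basis.

{\rm (2)} A Cremona isometry maps geometric bases to geometric bases.
\end{lemma}

\begin{proof}
(1)
On such a surface $Y$ the class $-K_Y$ is nef and $K_Y^2 = 0$.
So $\rho(Y) = 10$, and $C^2 \ge -2$ for every irreducible curve $C$ by (A4).
Contract $Y$ to $\mathbb{P}^2$ or to a Hirzebruch surface $\mathbb{F}_a$ with $a \ne 1$.
In the second case the contraction factors through the blow-up of a point $P \in \mathbb{F}_a$.
The bound on $C^2$ shows that either $a = 0$, or $a = 2$ and $P$ is not on the negative section.
In both cases, contracting the strict transform of the fiber through $P$ gives $\mathbb{F}_1$, which contracts to $\mathbb{P}^2$.

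(2)
We prove this for every isometry $s \colon \Pic X \to \Pic X'$ that identifies the canonical classes and the sets of effective classes, by induction on $r = \rho(X) - 1$.
If $r = 0$, both surfaces are $\mathbb{P}^2$ and the claim is clear.
If $r > 0$, the last member of a geometric basis is the class of an exceptional curve $C$ of the first kind.
As $C$ is the only effective divisor in its class, this class is not a sum of two nonzero effective classes.
The same is then true of $s C$, which is therefore the class of an irreducible curve $C'$, with $C'^2 = K_{X'} \cdot C' = -1$.
Contract $C$ and $C'$.
By (A5), the restriction $s \colon C^{\perp} \to C'^{\perp}$ is an isometry of the same kind between the Picard groups of the contracted surfaces, and the induction hypothesis applies.
\end{proof}


\end{document}
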